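\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Blow-up for the non-resistive MHD equations]{Finite-time blow-up for the non-resistive magnetohydrodynamic equations with fractional dissipation: sharpness of the exponent $1+\frac d2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the unforced incompressible magnetohydrodynamic (MHD) equations in $\R^d$, $d\ge3$, with dissipation $(-\Delta)^\alpha u$ and no magnetic diffusion. Their solutions are global when $\alpha\ge 1+\frac d2$. We prove that this exponent is sharp for strong solutions. For every $1<\alpha<1+\frac d2$ the system is locally well posed for magnetic fields in the Lorentz space $L^{d/(\alpha-1),2}$, and there is a compactly supported field in this space, smooth away from one point, which drives a fluid at rest to a finite-time singularity. When $\alpha>\frac d2$ the field also lies in $H^{1+\frac d2-\alpha}$. In three dimensions the blow-up persists up to $\alpha=\frac52$, twice the Lions exponent. The singularity is oscillatory: the logarithm of the deformation at the origin moves like a billiard ball that gains speed at every bounce.
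\end{abstract}
\maketitle

\section{Introduction}

A conducting fluid and its magnetic field act on each other. The flow carries and stretches the field lines, and the tension of the lines drives the flow. The MHD equations describe this exchange. In a perfect conductor the field does not diffuse, so all smoothing has to come from the velocity equation.

We study the system
\begin{equation}\label{mhd}
\begin{cases}
\p_t u+u\cdot\na u+\nu(-\Delta)^\alpha u=-\na P+b\cdot\na b,\\
\p_t b+u\cdot\na b=b\cdot\na u,\\
\na\cdot u=\na\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0)
\end{cases}
\end{equation}
on $\R^d$. Here $u$ is the velocity, $b$ the magnetic field, $P$ the pressure and $\nu>0$ the viscosity. The operator $(-\Delta)^\alpha=\Lambda^{2\alpha}$ has the symbol $|\xi|^{2\alpha}$.

The well-posedness theory of MHD goes back to \cite{DL,ST}. Smooth solutions of \eqref{mhd} are global when $\alpha\ge1+\frac d2$; see Wu \cite{Wu1,Wu2}, and Yamazaki \cite{Yam} for a logarithmic improvement. This is much more dissipation than the Lions exponent $\frac12+\frac d4$, which suffices when $b=0$. Jiu, Suo, Wu and Yu \cite{JSWY} single out the question whether classical solutions can become singular when $\alpha<1+\frac d2$.

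A second line of work looks for the largest spaces in which \eqref{mhd} has unique local solutions. For $\alpha=1$ we refer to \cite{FMRR,CMRR,LTY}, and to \cite{CNY,BGG,Wang} for ill-posedness. For $1\le\alpha<1+\frac d4$, the paper \cite{JSWY} treats $b_0\in\dot B^{1+\frac d2-\alpha}_{2,1}$. The index $1+\frac d2-\alpha$ is the one at which the Lorentz force just produces a Lipschitz velocity. The ill-posedness results concern short times, and do not decide whether a solution in a well-posedness class lives forever.

Singularities are known for several neighboring equations. For the Euler equations we mention the $C^{1,\gamma}$ solutions of Elgindi \cite{El} and of C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ1}, and the smooth solutions of \cite{OE,Zh}. For the Navier--Stokes equations with an external force, see \cite{CMZ2} for small $\alpha$ and \cite{ON,LR} for $\alpha=1$. A one-dimensional MHD model is treated in \cite{DY}. No purely hydrodynamic mechanism can operate beyond the Lions exponent, and we know of no earlier finite-time singularity for \eqref{mhd} with $\alpha>1$.

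Our purpose is to show that, for strong solutions, the threshold is exactly $1+\frac d2$. A \emph{strong solution} on $[0,T]$ is a distributional solution with
$$
u,b\in L^\infty(0,T;L^2),\qquad u\in L^\infty(0,T;W^{1,\infty}).
$$
When $1<\alpha<1+\frac d2$ we set
$$
q=\frac d{\alpha-1}>2,\qquad s=1+\frac d2-\alpha,\qquad \beta=2s\in(0,d).
$$
The spaces $\dot B^s_{2,1}\subset\dot H^s\subset L^{q,2}$ have the same scaling. The Lorentz norm $\|\cdot\|_{q,2}$ is recalled in the appendix.

\begin{thm}\label{main}
Let $d\ge3$, $\nu>0$ and $\alpha>1$. All data below are divergence free, and $u_0\in H^\infty(\R^d)$.
\begin{enumerate}
\item[(i)] If $\alpha<1+\frac d2$ and $b_0\in L^2\cap L^{q,2}$, then \eqref{mhd} has a unique strong solution on some interval $[0,T]$, and $b\in L^\infty(0,T;L^{q,2})$. If moreover $\alpha>\frac d2$ and $b_0\in H^s$, then $b\in L^\infty(0,T;H^s)$.
\item[(ii)] If $\alpha\ge1+\frac d2$ and $b_0\in L^2\cap L^{\bar q}$ for some $2<\bar q<\infty$, then \eqref{mhd} has a unique strong solution on every interval $[0,T]$.
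\item[(iii)] Let $\alpha<1+\frac d2$ and $T_*>0$. There is a compactly supported
$$
b_0\in L^{q,2}\cap C^\infty(\R^d\setminus\{0\}),\qquad \|b_0\|_{q,2}\le C(d,\alpha,\nu)\,T_*^{-1/2},
$$
such that the solution with data $(0,b_0)$ is strong on $[0,T]$ for every $T<T_*$, its velocity is bounded on $[0,T_*)\times\R^d$, and
\begin{equation}\label{blow}
\int_0^{T_*}\|\na u\|_{L^\infty}\,dt=\int_0^{T_*}\|b\|_{q,2}^2\,dt=\infty .
\end{equation}
If $\alpha>\frac d2$, then $b_0\in H^s$ and $b\in L^\infty(0,T;H^s)$ for every $T<T_*$.
\end{enumerate}
\end{thm}

Part (iii) is the main result. Parts (i) and (ii) show that it takes place in a well-posedness class and that its range of $\alpha$ cannot be extended upward. The datum is not smooth at the origin, so the question of \cite{JSWY} remains open for smooth data. Section \ref{diss} records what the proof gives for smooth solutions.

We now describe the construction. The field is a sum of weak layers around the origin, at widely separated scales. Each layer sees the larger ones only through the linear strain that they create at the origin. This principle comes from Kiselev and \v Sver\'ak \cite{KS}, Bourgain and Li \cite{BL}, and \cite{El,CMZ1}; the last of these is the closest to our setting. In \cite{El,CMZ1} a strain amplifies the layers, and the layers reinforce that strain. Here a stretched field line pulls back, and for large $\alpha$ it always opposes the strain that amplifies it. We use this restoring force to produce bounces.

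Write the deformation at the origin as $\diag(e^{\lambda_1(t)},\dots,e^{\lambda_d(t)})$, and let $\rho$ measure the total strength of the layers added. For suitable layers we obtain Liouville's equation $\p_\rho\p_t\lambda=-r\,e^{a\cdot\lambda}$, with vectors $a$ and $r$ determined by the shape of the layers. Its solution is
\begin{equation}\label{pit}
\lambda^\rho(t)=\lambda(t)-\frac r\kappa\log\big(1+\kappa\rho I(t)\big),\qquad I(t)=\int_0^te^{a\cdot\lambda}\,dt',\quad \kappa=\frac{a\cdot r}2 .
\end{equation}
This is the geometric Pitman transform of \cite{MY,BBO}. It reflects the path $\lambda$ in the direction $r$ off a wall $a\cdot\lambda=\text{const}$. The key point is that, when $d\ge3$, the reflection can be made oblique, so that the path leaves the wall faster than it arrived. We let the field point along the $d$ axes in turn. The speed then grows geometrically, and infinitely many bounces fit into a finite time. Each bounce uses a direction that has just been stretched more than ever before, so the initial field it requires is very weak. The picture resembles the cosmological billiards of \cite{DHN}.

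Section \ref{loc} proves (i) and (ii). Section \ref{red} reduces (iii) to a problem about paths, and Section \ref{iter} solves that problem. Section \ref{diss} discusses the result, and the appendix collects three tools. By rescaling time and amplitude, we take $\nu=1$.

\section{Proof of the existence and uniqueness parts of Theorem \ref{main}}\label{loc}

Let $k_t$ be the kernel of $e^{-t\Lambda^{2\alpha}}\mathbb P\,\mathrm{div}$, where $\mathbb P$ is the Leray projection, and put
$$
\mathcal B[f](t)=\int_0^tk_{t-t'}*f(t')\,dt'.
$$
A strong solution has a volume-preserving bi-Lipschitz flow $X$, and
\begin{equation}\label{mild}
u=e^{-t\Lambda^{2\alpha}}u_0+\mathcal B[b\otimes b-u\otimes u],\qquad b(t,X(t,z))=\na X(t,z)\,b_0(z).
\end{equation}
Let $Y=L^2\cap L^{q,2}$ in case (i) and $Y=L^2\cap L^{\bar q}$ in case (ii). Put $N(t)=\|u\|_{L^\infty(0,t;W^{1,\infty})}$. The decreasing rearrangements satisfy
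\begin{equation}\label{rearr}
b(t)^*\le e^{\int_0^tN}\,b_0^* .
\end{equation}

\subsection{Bounds for smooth solutions}\label{apr}
Smooth solutions are understood to be in $H^\infty$. They satisfy the energy identity. For $E_m=\|u\|_{H^m}^2+\|b\|_{H^m}^2$, the usual product estimates give
$$
E_m'+2\|\Lambda^\alpha u\|_{H^m}^2\le C\|\na u\|_{L^\infty}E_m+C\|b\|_{L^\infty}\|b\|_{H^m}\|\na u\|_{H^m}.
$$
Since $\alpha>1$, a smooth solution persists as long as $N$ is finite.

In case (i), Lemma \ref{ker} and \eqref{rearr} give, for $t\le1$,
$$
N(t)\le C(u_0)+Ce^{2tN(t)}\|b_0\|_Y^2+Ct^{1-1/\alpha}N(t)^2 .
$$
This bounds $N$ on an interval that depends only on $u_0$ and $\|b_0\|_Y$.

In case (ii), \eqref{kpt} gives, for some $\gamma>0$ and all $t\le T$,
$$
\|k_t*f\|_{W^{1,\infty}}\le C_T\min\{t^{-1}\|f\|_{L^1},\ t^{-1+\gamma}\|f\|_{L^{\bar q/2}}\}.
$$
The energy bounds the $L^1$ norm of $b\otimes b-u\otimes u$. Hence, by \eqref{rearr},
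$$
N(t)\le C\log\Big(e+\sup_{[0,t]}\big(\|b\|_{L^{\bar q}}+\|u\|_{L^{\bar q}}\big)\Big)\le C\int_0^tN+C\log(e+N(t)).
$$
Gronwall's inequality bounds $N(T)$ in terms of $T$, $u_0$ and $\|b_0\|_Y$.

Finally let $\frac d2<\alpha<1+\frac d2$, so that $s<1$ and $2+s<2\alpha$. If $|f|\le\mathbf 1_E$, Young's inequality gives
$$
\|\Lambda^s\na k_t*f\|_{L^{d/s}}\le C\min\{t^{-\frac{2+s}{2\alpha}}|E|^{s/d},\ t^{-\frac{2+d}{2\alpha}}|E|\},
$$
and the integral of the right side over $t>0$ is $C|E|^{2/q}$. Decompose $b\otimes b$ into level sets, and use $u\otimes u\in L^\infty_tL^{d/s}$. This bounds $\Lambda^s\na u$ in $L^1(0,T;L^{d/s})$. The fractional Leibniz rule \cite{GO} gives
$$
\|b\cdot\na u\|_{\dot H^s}\le C\|\na u\|_{L^\infty}\|b\|_{\dot H^s}+C\|\Lambda^s\na u\|_{L^{d/s}}\|b\|_{L^q}.
$$
Composition with $X$ is bounded on $\dot H^s$ because $0<s<1$. Thus $\|b\|_{L^\infty(0,T;H^s)}$ is bounded in terms of $T$, $N(T)$, $u_0$ and $\|b_0\|_{H^s}$.

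\subsection{The difference of two solutions}\label{dif}
We compare solutions in Lagrangian variables, in the spirit of \cite{Con}. Let $(u,b)$ and $(\bar u,\bar b)$ be strong solutions on $[0,T]$ with the same $u_0$ and with $b_0,\bar b_0\in Y$. Constants may depend on $T$, $u_0$, the two Lipschitz bounds and the two $Y$ norms. Put
$$
\mathsf u=u\circ X,\qquad \Sigma=\na X\,(b_0\otimes b_0)\,\na X^T-\mathsf u\otimes\mathsf u .
$$
For $j=0,1$,
\begin{multline*}
(\na^ju)(t,X(t,z))=(\na^je^{-t\Lambda^{2\alpha}}u_0)(X(t,z))\\
+\int_0^t\!\!\int\na^jk_{t-t'}(Z)\,\Sigma(t',z')\,dz'dt',\qquad Z=X(t,z)-X(t',z').
\end{multline*}
Set $D(t)=\|(\mathsf u-\bar{\mathsf u})(t)\|_{W^{1,\infty}}$, $\mathcal D(t)=\|D\|_{L^2(0,t)}$ and $w=(t-t')^{1/(2\alpha)}+|z-z'|$. Both $(t-t')^{1/(2\alpha)}+|Z|$ and $(t-t')^{1/(2\alpha)}+|\bar Z|$ are comparable to $w$, and
$$
|Z-\bar Z|\le|z-z'|\int_0^tD+\int_{t'}^tD\le Cw\,\mathcal D(t).
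$$
By \eqref{kpt}, the two kernels differ by at most $Cw^{-d-1-j}\mathcal D(t)$. With $h=|b_0\otimes b_0-\bar b_0\otimes\bar b_0|^{1/2}$ we also have
$$
|\Sigma-\bar\Sigma|(t')\le C\big(\mathcal D(t)|b_0|^2+h^2+D(t')\big).
$$
Lemma \ref{ker} therefore yields
$$
D(t)\le C\|h\|_Y^2+C\mathcal D(t)+C\int_0^t(t-t')^{-1/\alpha}D(t')\,dt'.
$$
The last two terms are at most $C\|D\|_{L^l(0,t)}$ for a large finite $l$. By Gronwall's inequality,
\begin{equation}\label{stab}
\|D\|_{L^\infty(0,T)}\le C\|h\|_Y^2\le C\|b_0-\bar b_0\|_Y .
\end{equation}
This proves uniqueness. It also shows that $u$ depends on $b_0$ only through $b_0\otimes b_0$.

\subsection{Completion of the proof of (i) and (ii)}\label{lim}
Take smooth solutions on $[0,T]$ with a common $u_0$, a common bound for $N(T)$, and magnetic data converging in $Y$. By \eqref{stab}, the flows, their gradients and the velocities converge uniformly. By \eqref{mild}, the fields converge in $L^2$ at each time. The limit is a strong solution and inherits the bounds of Subsection \ref{apr}. Applying this to mollifications of $b_0$ proves (i) and (ii). \qed

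\section{Proof of the blow-up part of Theorem \ref{main}: reduction to paths}\label{red}

From now on $1<\alpha<1+\frac d2$. The rescaling $(u,b)\mapsto A^{2\alpha-1}(u,b)(A^{2\alpha}t,Ax)$ multiplies $\|b_0\|_{q,2}$ by $A^\alpha$. It therefore suffices to treat $T_*=1$.

Let $\HH=\{w\in\R^d:\sum w_i=0\}$, and write $e^w=\diag(e^{w_1},\dots,e^{w_d})$. A \emph{profile} is a divergence-free field $\phi\in C_c^\infty(\R^d\setminus\{0\})$ which every coordinate reflection carries to $\pm\phi$. A smooth solution on $[0,1]$ is \emph{admissible} if $u_0=0$ and $b_0$ is a finite sum of profiles with disjoint supports.

For an admissible solution $b_0\otimes b_0$ is invariant under the reflections. By \eqref{stab}, so is $u$. Hence $u(t,0)=0$ and
$$
\na u(t,0)=\diag\lambda'(t),\qquad \na X(t,0)=e^{\lambda(t)},
$$
where $\lambda:[0,1]\to\HH$ and $\lambda(0)=0$. We call $\lambda$ the \emph{path} of the solution.

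The kernel $K=\int_0^\infty\na k_t\,dt$ of $\na\Lambda^{-2\alpha}\mathbb P\,\mathrm{div}$ is even, homogeneous of degree $-\beta$, and smooth away from $0$. For a profile $\phi$, define $g_\phi:\HH\to\HH$ by
$$
\diag g_\phi(w)=\int K(e^wx)\,[e^w\phi(x)\otimes e^w\phi(x)]\,dx .
$$
The right side is traceless, and it is diagonal by symmetry.

\subsection{Inserting one layer}

\begin{lemma}\label{one}
Let $(U,B)$ be admissible with path $\lambda$, and let $\phi$ be a profile. There are $\epsilon_0,C>0$, depending only on bounds for $\|\lambda'\|_{L^\infty}$ and $\|\phi\|_{L^\infty}$ and on an annulus containing $\operatorname{supp}\phi$, with the following property. For $0<\epsilon\le\epsilon_0$ and all sufficiently small $\ell>0$, the datum
$$
b_0=B_0+\sqrt\epsilon\,\ell^{1-\alpha}\phi(\cdot/\ell)
$$
generates an admissible solution $(u,b)$. Its path $\bar\lambda$ satisfies
\begin{equation}\label{step}
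|\bar\lambda'-\lambda'-\epsilon g_\phi(\lambda)|\le C\epsilon^2\quad\text{on }[\epsilon,1].
\end{equation}
Moreover, as $\ell\to0$, uniformly in $t\in[0,1]$,
\begin{equation}\label{incr}
\begin{split}
\|(u-U)(t)\|_{L^\infty}&=o(1),\\
\|\na(u-U)(t)\|_{L^\infty}&\le C_0\,\epsilon\|\phi\|_{q,2}^2\sup_{[0,t]}e^{2|\lambda|}+o(1),
\end{split}
\end{equation}
where $C_0=C_0(d,\alpha)$.
\end{lemma}

\begin{proof}
The constants $C'$ and the terms $o(1)$ may depend on everything except $\ell$. We work on the maximal interval on which $\|u-U\|_{W^{1,\infty}}\le1$. Let $b^o$ and $b^i$ be the old field and the new layer, both carried by $u$. Their supports are disjoint. Write
$$
u=u^o+u^i,\qquad u^o=\mathcal B[b^o\otimes b^o-u\otimes u],\qquad u^i=\mathcal B[b^i\otimes b^i].
$$
The field $b^i$ is supported in $|x|\le C'\ell$ and bounded by $C'\ell^{1-\alpha}$. By \eqref{kpt},
$$
\|u^i\|_{L^\infty}\le C'\ell^{2-2\alpha}\int_0^1\min\{t^{-\frac1{2\alpha}},\ \ell^dt^{-\frac{d+1}{2\alpha}}\}\,dt\le C'\big(\ell+\ell^\beta|\log\ell|\big).
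$$
The support of $B$ stays away from $0$, so $|\na u^i|\le C'\ell^\beta$ there.

Put $D=\|u^o-U\|_{W^{1,\infty}}$. The equation
$$
(\p_t+u\cdot\na)(b^o-B)=(b^o-B)\cdot\na u+B\cdot\na(u-U)-(u-U)\cdot\na B
$$
gives $\|b^o-B\|_{L^\infty}\le C'\int_0^tD+o(1)$. Also
$$
D(t)\le C'\int_0^t(t-t')^{-1/\alpha}\big(\|b^o-B\|_{L^\infty}+D\big)\,dt'+o(1).
$$
Hence $D=o(1)$. On every ball $|x|\le C'\ell$ we now have
$$
\na u=\diag\lambda'+\na u^i+o(1),\qquad |\na u^i|\le1+o(1).
$$
Thus $|\na X|\le C$ on the layer, and \eqref{klor} gives $\|\na u^i\|_{L^\infty}\le C\epsilon$. For small $\epsilon$ this improves the assumed bound, so the solution is smooth on $[0,1]$. It also shows that
$$
\na X(t,z)=e^{\lambda(t)}+O(\epsilon),\qquad X(t,z)=e^{\lambda(t)}z+O(\epsilon|z|)\qquad(|z|\le C\ell).
$$
A second use of \eqref{klor} gives \eqref{incr}.

Write $\na u^i(t,0)$ in Lagrangian variables, and substitute $z=\ell x$ and $t'=t-\ell^{2\alpha}\sigma$. By \eqref{kpt},
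$$
\na u^i(t,0)=\epsilon\int_0^{t/\ell^{2\alpha}}\!\!\!\int\na k_\sigma(-e^{\lambda(t')}x)\,[e^{\lambda(t')}\phi\otimes e^{\lambda(t')}\phi]\,dx\,d\sigma+O(\epsilon^2).
$$
The inner integral is $O((1+\sigma)^{-(d+2)/(2\alpha)})$, which is integrable. As $\ell\to0$, the double integral therefore tends to $\diag g_\phi(\lambda(t))$, uniformly for $t\ge\epsilon$. This proves \eqref{step}.
\end{proof}

\subsection{Inserting many layers}

\begin{lemma}\label{many}
Let $\lambda$ be the path of an admissible solution. Let $\phi_\rho$, $0\le\rho\le\bar\rho$, be profiles that are supported in a fixed annulus and depend continuously on $\rho$ in $C^1$. Suppose that
\begin{equation}\label{gour}
\p_\rho\tilde\lambda^\rho(t)=\int_0^tg_{\phi_\rho}(\tilde\lambda^\rho(t'))\,dt',\qquad\tilde\lambda^0=\lambda,
\end{equation}
has a solution in $C([0,1];\HH)$ for $0\le\rho\le\bar\rho$. For large $J$ and $\epsilon=\bar\rho/J$, one can insert the layers $\sqrt\epsilon\,\ell_j^{1-\alpha}\phi_{j\epsilon}(\cdot/\ell_j)$, $0\le j<J$, one after another, with each $\ell_j$ sufficiently small. The resulting paths $\lambda^{(j)}$ satisfy
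$$
\max_{j\le J}\Big(\sup_{[0,1]}|\lambda^{(j)}-\tilde\lambda^{j\epsilon}|+\sup_{[\epsilon,1]}|\p_t(\lambda^{(j)}-\tilde\lambda^{j\epsilon})|\Big)\to0\qquad(J\to\infty).
$$
\end{lemma}

\begin{proof}
As long as $|\lambda^{(j)}-\tilde\lambda^{j\epsilon}|\le1$, summing \eqref{incr} bounds $\|\p_t\lambda^{(j)}\|_{L^\infty}$ independently of $J$. The constants of Lemma \ref{one} are then uniform. Use \eqref{incr} on $[0,\epsilon]$ and \eqref{step} on $[\epsilon,1]$ to get
$$
\lambda^{(j+1)}(t)=\lambda^{(j)}(t)+\epsilon\int_0^tg_{\phi_{j\epsilon}}(\lambda^{(j)})\,dt'+O(\epsilon^2).
$$
This is Euler's scheme for the locally Lipschitz differential equation \eqref{gour}, so it converges uniformly. Summing \eqref{step} then gives the convergence of the derivatives.
\end{proof}

\subsection{The profiles}
Let $p\in(0,1)^d$ with $\sum p_i=\beta$, and let $\mathbf 1=(1,\dots,1)$. Put
\begin{equation}\label{ar}
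a=2e_1-p,\qquad r=(d-\beta)e_1+p-\mathbf 1\in\HH,\qquad \kappa=\tfrac12\,a\cdot r .
\end{equation}

\begin{lemma}\label{prof}
There are $c_1,C_1>0$ and profiles $\phi_{R,\omega}$, for $R\ge2$ and $\omega\ge1$, which are supported in $1\le|x|\le2$ and depend continuously on $\omega$, such that for all $w\in\HH$
\begin{multline}\label{gerr}
|g_{\phi_{R,\omega}}(w)+r\,e^{a\cdot w}|\le C_1e^{a\cdot w}\min\{1,R^{-1}e^{2|w|}\}^{c_1}\\
+R^{C_1}\big(\omega^{-1}e^{2w_1}+\omega^{-1}e^{w_1+w_d}+\omega^{-2}e^{2w_d}\big).
\end{multline}
Only the components $\phi_1$ and $\phi_d$ are nonzero. The functions $\phi_1$ and $\omega\phi_d$, their derivatives $\p_i$ with $i<d$, and their derivatives $\omega^{-1}\p_d$ are bounded by $R^{C_1}$.
\end{lemma}

\begin{proof}
Let $m(x)=\prod|x_i|^{p_i-1}$, and let $K^1(x)\in\HH$ be the diagonal of $K(x)[e_1\otimes e_1]$. For $i\ne1$, the function $K^1_i$ has the symbol $\xi_1^2\xi_i^2|\xi|^{-2\alpha-2}$. Writing $|\xi|^{-2\alpha-2}$ as a superposition of Gaussians, we get
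$$
K_i^1(x)=c\int_0^\infty\varrho^{\beta-1}h_i(\varrho x)\,d\varrho,\qquad h_i=(x_1^2-1)(x_i^2-1)e^{-|x|^2/2},
$$
with $c>0$. The function $m$ is homogeneous of degree $\beta-d$. In one variable,
$$
\int(x^2-1)|x|^{p_i-1}e^{-x^2/2}\,dx=(p_i-1)\int|x|^{p_i-1}e^{-x^2/2}\,dx .
$$
Therefore
$$
\int_{\mathbb S^{d-1}}K_i^1\,m=c\int_{\R^d}h_i\,m=c'(1-p_1)(1-p_i),\qquad c'>0 .
$$
Since $K^1$ takes values in $\HH$, the vector $\int_{\mathbb S^{d-1}}K^1m$ is a positive multiple of $-r$.

Take $0\ne\varphi\in C_c^\infty(1,2)$. Substitute $z=e^wx$, so that $m(x)=e^{-p\cdot w}m(z)$, and use polar coordinates in $z$. The function $K^1m$ is homogeneous of degree $-d$, so the radial integral equals $\int\varphi^2d\varrho/\varrho$ in every direction. After normalizing $\varphi$,
\begin{equation}\label{exact}
e^{2w_1}\int K^1(e^wx)\,m(x)\varphi(|x|)^2\,dx=-r\,e^{a\cdot w}.
\end{equation}

Let $0\le\vartheta\le1$ be smooth and even, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Put
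$$
\chi=\varphi(|x|)\,m^{1/2}\prod_i\vartheta(Rx_i).
$$
Replacing $m\varphi^2$ by $\chi^2$ in \eqref{exact} affects only directions with $|z_i|\le2R^{-1}e^{2|w|}|z|$ for some $i$. This gives the first error in \eqref{gerr}, with $c_1=\min p_i$.

As in convex integration \cite{DS}, we realize the stress $\chi^2e_1\otimes e_1$ by an oscillation:
$$
\phi_{R,\omega}=\omega^{-1}(\p_d\psi\,e_1-\p_1\psi\,e_d),\qquad\psi=\sqrt2\,\chi\sin(\omega x_d).
$$
This is a profile with the stated bounds, and
$$
\phi_1^2=\chi^2+\chi^2\cos(2\omega x_d)+O(R^C\omega^{-1}).
$$
On its support $|x_i|\ge1/R$ for all $i$. Since $\max w_i\ge0$, we have $|e^wx|\ge1/R$ there. Hence $|K(e^wx)|+|\p_{x_d}[K(e^wx)]|\le CR^{1+\beta}$. One integration by parts in the cosine term now gives \eqref{gerr}.
\end{proof}

\subsection{A starting path}

\begin{lemma}\label{start}
For every $w\in\HH$ there is $C_w$ such that, for every $t_0\in(0,1)$, some admissible solution has a path with
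$$
|\lambda|\le C_w\ \text{ on }[0,t_0],\qquad|t\lambda'-w|\le C(d)\ \text{ on }[t_0,1].
$$
\end{lemma}

\begin{proof}
Take $p=\frac\beta d\mathbf 1$, and put $\mathbf n_j=e_j-\frac1d\mathbf 1$. After a permutation of the coordinates and a rescaling of $\rho$, formula \eqref{pit} becomes
$$
\mathcal P_j^\rho\lambda=\lambda-\frac{\mathbf n_j}{|\mathbf n_j|^2}\log\Big(1+\rho\int_0^te^{2\lambda_j}\,dt'\Big).
$$
Let $\mathcal A$ be the closure of the set of admissible paths under uniform convergence of $\lambda$ on $[0,1]$ together with locally uniform convergence of $\lambda'$ on $(0,1]$. Taking first $R$ and then $\omega$ large makes the error in \eqref{gerr} as small as we like on bounded sets. By Gronwall's inequality and Lemma \ref{many}, $\mathcal P_j^\rho$ maps admissible paths into $\mathcal A$. It is continuous, so it preserves $\mathcal A$. Note that $0\in\mathcal A$.

Now consider paths on $[0,\infty)$ with $t\lambda'\to\bar w$ as $t\to\infty$. If $\bar w_j>-\frac12$, l'H\^opital's rule shows that $\mathcal P_j^1$ replaces $\bar w$ by
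$$
\bar w-(1+2\bar w_j)\,\mathbf n_j/|\mathbf n_j|^2 .
$$
This is the mirror image of $\bar w$ in the hyperplane $\bar w_j=-\frac12$. If $\bar w_j\le-\frac12$, we leave the path unchanged. The resulting map $F_j$ of $\bar w$ is a fold, and so it is $1$-Lipschitz.

If a vector has its $j$th coordinate at most $-1$, then it is the image under $F_j$ of its mirror image, whose squared length is smaller by at least $1$. Repeating this, we find a finite composition $F$ of folds and a vector $w^0\in\HH$, with all $w_j^0>-1$, such that $F(w^0)=w$. Then $|F(0)-w|\le|w^0|\le C(d)$.

Finitely many transforms of the zero path thus give a path $\lambda$ with $|t\lambda'-w|\le C(d)+1$ for all $t$ beyond some $t_w>0$. The path $t\mapsto\lambda(t_wt/t_0)$ arises from the same transforms with $\rho=t_w/t_0$. It belongs to $\mathcal A$, and the lemma follows.
\end{proof}

\section{Proof of the blow-up part of Theorem \ref{main}: the iteration}\label{iter}

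\subsection{Parameters and induction hypothesis}
Let $(Sw)_i=w_{i+1}$, with indices taken modulo $d$, and let
$$
\mathcal Rw=w-\kappa^{-1}(a\cdot w)\,r .
$$
Fix $p$, $\mu>1$ and $v\in\HH$ as in Lemma \ref{mat}, so that $S\mathcal Rv=\mu v$. Put $\theta=\sqrt\mu$.

The constants $c,C>0$ below depend only on $d$, $\alpha$ and these choices. We choose in turn a small $\eta>0$, a large $V_0$ and a large $L_0$. Set
$$
\eta'=\tfrac12(\theta-1)\eta,\qquad V_n=\mu^nV_0,\qquad L_n=\theta^nL_0,\qquad t_n=e^{-L_n/V_n}.
$$
Then $t_n\uparrow1$ and $V_n\le V_0L_n^2$. At stage $n$ we use the time $\tau=V_n\log t$, and a dot denotes $d/d\tau$. The times $t_n$, $t_{n+1}$ and $1$ correspond to $\tau=-L_n$, $-L_n/\theta$ and $0$.

After each stage we permute the coordinates by $S$. The model for the path at stage $n$ is the continuous polygon $P_n$ which vanishes on $[0,t_0]$ and satisfies
$$
tP_n'=V_jS^{n-j}v\ \text{ on }(t_j,t_{j+1})\text{ for }j<n,\qquad tP_n'=V_nv\ \text{ on }(t_n,1).
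$$
We shall construct admissible solutions whose path $\lambda$ at stage $n$ satisfies
\begin{equation}\label{H}
|\lambda-P_n|\le\eta L_n\ \text{ on }[0,t_n],\qquad\dot\lambda=v+f_n(\tau)\ \text{ for }-L_n\le\tau\le0 .
\end{equation}
Here $f_n\in L^\infty(\R;\HH)$. With the map $\mathcal T$ of \eqref{T}, we also require
\begin{equation}\label{H2}
\|f_0\|_{L^\infty}\le CV_0^{-1},\qquad\|f_{j+1}-\mathcal Tf_j\|_{L^\infty}\le C(V_j^{-1}+L_j^{-1})\quad(j<n).
\end{equation}
For large $V_0$ and $L_0$, Lemma \ref{pert} turns \eqref{H2} into $\|f_n\|_{L^\infty}\le\eta'$. In particular $|\lambda-P_n|\le(\eta+\eta')L_n$ on $[0,1]$.

Lemma \ref{start} with $w=V_0v$ provides stage $0$; we extend $f_0$ by zero. Assume now that stage $n$ has been reached. Write
$$
L=L_n,\qquad\bar\tau=-L/\theta-\sqrt L .
$$

\subsection{The incoming path}
Let $t_*$ be any time with $\tau_*\in[\bar\tau,0]$. Put
$$
\lambda^*=\lambda(t_*),\qquad m_*=\max_{t\le t_*}\max_i\lambda_i(t).
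$$
We claim that, for $t\le t_*$ and $l\in\{a,e_1\}$,
\begin{gather}
l\cdot(\lambda^*-\lambda(t))\ge c\min\{\tau_*-\tau,L\},\qquad|\lambda^*-\lambda(t)|\le C\min\{\tau_*-\tau,L\},\label{rec}\\
\lambda_1^*\ge cL,\qquad m_*\le\lambda_1^*+C(\eta L+L_0).\label{top}
\end{gather}

For $t\ge t_n$, \eqref{rec} follows from \eqref{H}. For $t\le t_n$,
$$
P_n(t_{n+1})-P_n(t)=\sum_{j\ge0}\gamma_jS^jv,
$$
where $\gamma_0=(1-\theta^{-1})L$ and $0\le\gamma_{j+1}\le\gamma_j/\theta$. The partial sums of $l\cdot S^jv$ are nonnegative by Lemma \ref{mat}. Summation by parts gives
$$
l\cdot\sum\gamma_jS^jv\ge(\gamma_0-\gamma_1)\,l\cdot v\ge cL .
$$
Passing from $P_n$ to $\lambda$, and from $t_{n+1}$ to $t_*$, loses at most $C(\eta L+\sqrt L)$. Since $|\lambda|\le CL$, this proves \eqref{rec}. The choice $t=0$ gives $\lambda_1^*\ge cL$.

For the last inequality, put $Q=(1-\theta^{-1})\sum_{j\ge0}\theta^{-j}S^jv$. The entries of $v$ decrease, so the partial sums of $v_{1+j}$ and of $v_{1+j}-v_{i+j}$ are nonnegative. Hence $Q_1\ge0$ and $Q_1\ge Q_i$ for all $i$. Moreover
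$$
P_n(t_{j+1})=S^{n-j}\big(L_jQ+O(L_0)\big)\qquad(j\le n).
$$
Up to $O(L_0)$, all coordinates of $P_n$ on $[0,t_{n+1}]$ are thus bounded above by the first coordinate at $t_{n+1}$. After $t_{n+1}$ the first coordinate grows fastest. This proves \eqref{top}.

Let $I$ be as in \eqref{pit}, and put $y=\dot I/I$. Viewing $\lambda$ as a function of $\tau$, we have
$$
\frac1{y(\tau)}=\int_0^\infty\exp\Big(-\frac h{V_n}-a\cdot\big(\lambda(\tau)-\lambda(\tau-h)\big)\Big)\,dh .
$$
For $\tau\ge\bar\tau$, the range $\tau-h<-L$ contributes at most $V_ne^{-cL}\le L^{-1}$, by \eqref{rec}. In the notation of \eqref{yf}, therefore,
\begin{equation}\label{y}
y=y[f_n]+O(V_n^{-1}+L^{-1}),\qquad c\le y\le C\qquad\text{on }[\bar\tau,0].
\end{equation}
In particular $I(t)$ is comparable to $t\,e^{a\cdot\lambda(t)}/V_n$ on this interval.

\subsection{The exact reflection}
Define $\bar\rho$ by requiring $\kappa\bar\rho I=1$ at $\tau=\bar\tau$. Let $\lambda^\rho$, $0\le\rho\le\bar\rho$, be given by \eqref{pit}. By \eqref{rec} and \eqref{y},
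\begin{equation}\label{past}
|\lambda^\rho-\lambda|\le L^{-1}\ \text{ on }[0,t_n],\qquad|\lambda^\rho-\lambda|\le C\sqrt L\ \text{ on }[0,t_{n+1}].
\end{equation}
On $[t_{n+1},1]$ we have $e^{c\sqrt L}\le\kappa\bar\rho I\le e^{CL}$. Hence, on that interval,
\begin{equation}\label{out}
\dot\lambda^{\bar\rho}=\dot\lambda-\frac r\kappa\,y\,\frac{\kappa\bar\rho I}{1+\kappa\bar\rho I}=v+f_n-\frac r\kappa\,y[f_n]+O(V_n^{-1}+L^{-1}).
\end{equation}

The path $\lambda^\rho$ bounces at the time $t_*=t_*(\rho)$ defined by
$$
I(t_*)=\min\{I(1),\,1/(\kappa\rho)\}.
$$
This time has $\tau_*\in[\bar\tau,0]$. From now on $\lambda^*$ and $m_*$ refer to it. We claim that $w=\lambda^\rho(t)-\lambda^*$ satisfies, for all $t\in[0,1]$,
\begin{equation}\label{geo}
a\cdot w\le C-c|w|,\qquad w_1\le C,\qquad w_d\le m_*-\lambda_d^*+C .
\end{equation}
For $t\le t_*$ we have $\lambda^\rho=\lambda+O(1)$, so \eqref{geo} follows from \eqref{rec} and the definition of $m_*$. For $t>t_*$, \eqref{y} gives
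$$
\log(1+\kappa\rho I(t))=a\cdot(\lambda(t)-\lambda^*)+\frac{\tau-\tau_*}{V_n}+O(1),
$$
and so
$$
w=(\tau-\tau_*)\big(\mathcal Rv+O(\eta+V_0^{-1})\big)+O(1).
$$
The numbers $a\cdot\mathcal Rv=-a\cdot v$, $(\mathcal Rv)_1=\mu v_d$ and $(\mathcal Rv)_d=\mu v_{d-1}$ are all negative. This proves \eqref{geo}.

Since $e^{a\cdot\lambda^*}\le CV_nI(t_*)/t_n$, we also have
\begin{equation}\label{W}
W:=\int_0^{\bar\rho}e^{a\cdot\lambda^*}\,d\rho\le\frac{CV_n}{t_n}\big(1+\log(\kappa\bar\rho I(1))\big)\le CV_0L^3e^{L/V_0}.
\end{equation}

\subsection{The layers and their norms}
Put $R=e^{\eta L}$ and $\omega=R^{C_1+1}e^{m_*-\lambda_d^*}$. Define
$$
\phi_\rho(x)=e^{a\cdot\lambda^*/2}\,e^{-\lambda^*}\phi_{R,\omega}(e^{\lambda^*}x).
$$
The deformation $e^{\lambda^*}$ carries this field to a multiple of $\phi_{R,\omega}$, and
$$
g_{\phi_\rho}(z)=e^{a\cdot\lambda^*}g_{\phi_{R,\omega}}(z-\lambda^*).
$$
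In \eqref{gerr} we may decrease $c_1$. Together with \eqref{geo}, this gives
\begin{equation}\label{E}
|g_{\phi_\rho}(z)+r\,e^{a\cdot z}|\le CR^{-c}e^{a\cdot\lambda^*}\quad\text{if }|z-\lambda^\rho(t)|\le1\text{ for some }t .
\end{equation}
By \eqref{W}, taking $V_0$ large in terms of $\eta$, and then $L_0$ large, ensures that
$$
W\le R,\qquad\varepsilon:=CR^{-c}W\le L^{-3}.
$$

The support of $\phi_\rho$ has measure at most $C$. By Lemma \ref{prof},
$$
|\phi_\rho|\le R^Ce^{a\cdot\lambda^*/2-\lambda_1^*},\qquad|\na\phi_\rho|\le R^Ce^{a\cdot\lambda^*/2-\lambda_1^*+m_*}.
$$
For small $\eta$, \eqref{top} gives
\begin{equation}\label{cost}
\int_0^{\bar\rho}\|\phi_\rho\|_{q,2}^2\,d\rho\le e^{-cL}.
\end{equation}
If $\alpha>\frac d2$, then $s<1$. Interpolation between $L^2$ and $\dot H^1$ gives, again for small $\eta$,
\begin{equation}\label{cost2}
\int_0^{\bar\rho}\|\phi_\rho\|_{\dot H^s}^2\,d\rho\le R^CW\sup_\rho e^{-2\lambda_1^*+2sm_*}\le e^{CL_0-cL}.
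\end{equation}

\subsection{Completion of the induction}
Let $\tilde\lambda^\rho$ solve \eqref{gour} with these profiles. Put $\zeta=\tilde\lambda^\rho-\lambda^\rho$ and $\tilde I=\int_0^te^{a\cdot\tilde\lambda^\rho}dt'$. As long as $|\zeta|\le1$, \eqref{E} gives
$$
\p_\rho\tilde\lambda^\rho=-r\tilde I+O(\mathcal E(\rho)),\qquad\text{where }\int_0^{\bar\rho}\mathcal E\,d\rho\le\varepsilon .
$$
Multiply by $a\,e^{a\cdot\tilde\lambda^\rho}$ and integrate in time. The result is $\p_\rho\tilde I=-\kappa\tilde I^2+O(\mathcal E)\tilde I$. This is a linear equation for $1/\tilde I$, and it yields
$$
\tilde I=e^{O(\varepsilon)}\,\frac I{1+\kappa\rho I}.
$$
Since $\p_\rho\lambda^\rho=-rI/(1+\kappa\rho I)$, we obtain $|\zeta|\le C\varepsilon L$. Hence $\tilde\lambda^\rho$ exists up to $\rho=\bar\rho$. Next, $\int_0^{\bar\rho}e^{a\cdot\lambda^\rho}d\rho\le I'/(\kappa I)$. Differentiating \eqref{gour} in time and using \eqref{E}, we get
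$$
|\dot\zeta|\le C\varepsilon L\,y+\varepsilon\le C\varepsilon L\qquad\text{on }[t_{n+1},1].
$$

Apply Lemma \ref{many} with $J$ so large that three conditions hold: $\epsilon<t_{n+1}$, the errors in that lemma are below $L^{-1}$, and the Riemann sums for \eqref{cost} and \eqref{cost2} are at most twice the integrals. Then permute the coordinates, so that the new path is $S\lambda^{(J)}$.

By \eqref{past}, the new path differs from $P_{n+1}=SP_n$ on $[0,t_{n+1}]$ by at most
$$
(\eta+\eta')L+C\sqrt L\le\eta L_{n+1}.
$$
Define $f_{n+1}$ by \eqref{H} on $[-L_{n+1},0]$, and set $f_{n+1}=\mathcal Tf_n$ elsewhere. The new time variable is $\mu\tau$, so \eqref{out} gives \eqref{H2} for $j=n$. Stage $n+1$ has been reached.

\subsection{Completion of the proof of (iii)}
Return to fixed coordinates. List all the layers as $\psi_1,\psi_2,\dots$, and let $(u^j,b^j)$ be the admissible solution with datum $\psi_1+\dots+\psi_j$. The norms of $\ell^{1-\alpha}\phi(\cdot/\ell)$ in $L^{q,2}$ and $\dot H^s$ do not depend on $\ell$, and this field tends weakly to zero in $\dot H^s$ as $\ell\to0$. When choosing the scale of $\psi_j$, we may therefore require that
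\begin{itemize}
\item $\psi_j$ is supported in $|x|\le2^{-j}$;
\item the terms $o(1)$ in \eqref{incr} are at most $2^{-j}$;
\item $|\langle\psi_i,\psi_j\rangle_{\dot H^s}|\le2^{-i-j}$ for $i<j$.
\end{itemize}
By \eqref{cost}, $\sum\|\psi_j\|_{q,2}^2<\infty$. The supports are disjoint, so $b_0=\sum\psi_j$ converges in $L^{q,2}$ by \eqref{disj}. The sum has compact support and is smooth away from $0$, and it also converges in $L^2$. If $\alpha>\frac d2$, it converges in $H^s$ by \eqref{cost2}.

Fix $n$. By \eqref{past}, every path that occurs after stage $n$ differs from the path of stage $n$ on $[0,t_n]$ by at most $C\sum_{j\ge n}L_j^{-1}$. Summing \eqref{incr}, we see that $u^j$ is bounded in $L^\infty(0,t_n;W^{1,\infty})$ and in $L^\infty([0,1]\times\R^d)$. By Subsection \ref{lim}, the solutions $(u^j,b^j)$ converge on each $[0,t_n]$ to the strong solution with data $(0,b_0)$. This solution has bounded velocity and the stated Sobolev regularity.

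By \eqref{incr}, the gradients $\na u^j$ converge uniformly on $[0,t_n]\times\R^d$. The limit therefore has a path $\lambda$ on $[0,1)$. By \eqref{top} and \eqref{past}, $|\lambda(t_{n+1})|\ge cL_n\to\infty$. Hence $\int_0^1|\na u(t,0)|\,dt=\infty$.

Finally, put $\Phi(t)=\int_0^t\|\na u\|_{L^\infty}dt'$. By \eqref{mild}, \eqref{klor} and the boundedness of $u$,
$$
\Phi(t)\le C\int_0^t\|b\|_{q,2}^2\,dt'+C\|u\|_{L^\infty}\int_0^t(t-t')^{-\frac1{2\alpha}}\Phi(t')\,dt'.
$$
If the second integral in \eqref{blow} were finite, then $\Phi$ would be bounded by Gronwall's inequality. It is not, and the proof of Theorem \ref{main} is complete. \qed

\section{Conclusion and discussions}\label{diss}

For $d\ge3$ and $\alpha>1$, the strong solutions of Theorem \ref{main} are all global exactly when $\alpha\ge1+\frac d2$. We comment on the scope of this statement.

\subsection{What follows for smooth solutions?}
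The solutions $(u^j,b^j)$ are smooth on $[0,1]$. Their data lie in $C_c^\infty$ and converge in $L^{q,2}$, and also in $H^s$ when $\alpha>\frac d2$. Nevertheless $\int_0^1\|\na u^j\|_{L^\infty}dt\to\infty$. Below $1+\frac d2$, smooth solutions therefore obey no a priori Lipschitz bound in terms of these norms, even on compact sets of data. We do not prove that a single smooth datum blows up. The proof also does not place $b_0$ in $\dot B^s_{2,1}$ or in a subcritical space, because each stage uses very many layers.

\subsection{Why does the solution oscillate?}
Let $\alpha\ge\frac{d+1}2$, that is, $\beta\le1$. With $\gamma=x_1^2/|x|^2$, the function $K_1^1$ is a positive multiple of
$$
-|x|^{-\beta}\big[(d-1)(1-\beta\gamma)-\beta(1-\gamma)\big(1-(\beta+2)\gamma\big)\big],
$$
which is nowhere positive. A field along $e_1$ thus opposes stretching along $e_1$, wherever it is placed. The gain in our construction comes from the other entries of $K^1$, and it is collected by changing the direction of the field.

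\subsection{Where are the restrictions on $d$ and $\alpha$ used?}
The exponents $p_i\in(0,1)$ have to add up to $\beta=d+2-2\alpha$. This is possible exactly when $1<\alpha<1+\frac d2$. When $d=2$, the space $\HH$ is a line and $\mathcal R=-\mathrm{Id}$, so a bounce gains no speed. Our argument does not decide whether the exponent $2$ is sharp in the plane.

\appendix
\section{Lorentz spaces and related tools}

Let $f^*$ be the decreasing rearrangement of $|f|$. Since $\frac2q=1-\frac\beta d$, the Lorentz norm is given by
$$
\|f\|_{q,2}^2=\int_0^\infty\varrho^{-\beta/d}f^*(\varrho)^2\,d\varrho .
$$
The weight decreases, so the right side is a norm of $|f|^2$; see \cite{BS}. In particular,
\begin{equation}\label{disj}
\Big\|\sum f_j\Big\|_{q,2}^2\le\sum\|f_j\|_{q,2}^2\quad\text{if the supports are disjoint}.
\end{equation}

\begin{lemma}\label{ker}
For $j\ge0$,
\begin{equation}\label{kpt}
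|\na^jk_t(x)|\le C_j\,w_t(x)^{-d-1-j},\qquad w_t(x)=t^{1/(2\alpha)}+|x| .
\end{equation}
Let $f_t^*\le f^*$ for all $t>0$. If $1<\alpha<1+\frac d2$, then
\begin{equation}\label{klor}
\int_0^\infty\big\|w_t^{-d-2}*|f_t|^2\big\|_{L^\infty}\,dt\le C\|f\|_{q,2}^2 .
\end{equation}
In both cases of Section \ref{loc}, and for $j=0,1$,
$$
\int_0^T\big\|w_t^{-d-1-j}*|f_t|^2\big\|_{L^\infty}\,dt\le C_T\|f\|_Y^2 .
$$
\end{lemma}

\begin{proof}
The symbol of $\na^jk_1$ is $e^{-|\xi|^{2\alpha}}$ times a homogeneous function of degree $1+j$ that is smooth away from $0$. A dyadic decomposition and scaling give \eqref{kpt}. By the Hardy--Littlewood rearrangement inequality, the integrand in \eqref{klor} is at most
$$
\int_0^\infty\big(t^{1/(2\alpha)}+c\varrho^{1/d}\big)^{-d-2}f^*(\varrho)^2\,d\varrho .
$$
Integration in $t$ gives \eqref{klor}. If $\alpha\ge1+\frac d2$, H\"older's inequality bounds the same integrand by $Ct^{-(1+d/\bar q)/\alpha}\|f\|_{L^{\bar q}}^2$, which is integrable near $0$. For $j=0$, use $w^{-d-1}\le w^{-d-2}+1$.
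\end{proof}

The next lemma produces the accelerating bounce. It is the only step of Sections \ref{red} and \ref{iter} that needs $d\ge3$.

\begin{lemma}\label{mat}
Let $d\ge3$ and $0<\beta<d$. There is $p\in(0,1)^d$ with $\sum p_i=\beta$ and $\kappa>0$ for which the following holds. The map $M=S\mathcal R$ on $\HH$ has a simple eigenvalue $\mu\in(1,2)$, larger than the modulus of every other eigenvalue. It has a corresponding eigenvector $v$ with
$$
v_1>\dots>v_d,\qquad v_{d-1}<0,\qquad a\cdot v>0,\qquad\sum_{j=0}^Ja\cdot S^jv\ge0\quad(J\ge0).
$$
\end{lemma}

\begin{proof}
Put
$$
\mathbf n=e_1-\tfrac1d\mathbf 1,\qquad v_i^0=\tfrac{d+1}2-i,\qquad\varpi=\mathbf n-\tfrac2d\,v^0 .
$$
Then $\varpi\in\HH$ and $\mathbf n\cdot\varpi=\varpi_1=0$. Also $\varpi_d=1-\frac2d\ne0$. Take $p=\frac\beta d\mathbf 1+\delta\varpi$ with a small $\delta>0$. Then
$$
r=(d-\beta)\mathbf n+\delta\varpi,\qquad a\cdot w=(2\mathbf n-\delta\varpi)\cdot w\quad(w\in\HH).
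$$
At $\delta=0$, the map $\mathcal R$ is the orthogonal reflection along $\mathbf n$, so $M$ is orthogonal. The equation $Mw=w$ then says that the entries of $w$ form an arithmetic progression. Hence $1$ is a simple eigenvalue, with eigenvector $v^0$. It continues to a real eigenvalue $\mu$ with an eigenvector $v=v^0+O(\delta)$.

For complex $w$, expansion in $\delta$ gives
$$
|Mw|^2=|w|^2-c_2\,\delta\,\mathrm{Re}\big(w_1\,\overline{\varpi\cdot w}\big)+O(\delta^2|w|^2),\qquad c_2=\frac4{|\mathbf n|^2}\Big(\frac12+\frac1{d-\beta}\Big).
$$
We have $v_1^0>0$ and $\varpi\cdot v^0=-\frac d2|\varpi|^2<0$. Therefore $\mu\ge1+c\delta$. As $\delta\to0$, unit eigenvectors for the other eigenvalues accumulate only at vectors $w\perp v^0$, and for these $\varpi\cdot w=w_1$. The other eigenvalues thus have modulus at most $1+o(\delta)$.

The sums $\sum_{j\le J}a\cdot S^jv$ are periodic in $J$ and vanish at $J=d-1$. For $J<d-1$ they are positive when $\delta=0$. So all the remaining claims follow by continuity, except $v_{d-1}<0$ when $d=3$.

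In that case put $\delta'=\delta/(3-\beta)$, and normalize $v=(1,0,-1)+O(\delta)$ by
$$
v-\mathcal Rv=\tfrac3{3-\beta}\,r=(2,\,-1-\delta',\,-1+\delta').
$$
Then $a\cdot v=\frac12a\cdot(v-\mathcal Rv)=2+O(\delta^2)$, which gives $v_1=1-\frac\delta6+O(\delta^2)$. The relation $(\mathcal Rv)_3=\mu v_2$ reads $\mu v_2=-v_1-v_2+1-\delta'$. Hence $2v_2=\frac\delta6-\delta'+O(\delta^2)<0$.
\end{proof}

The last lemma shows that small errors in the velocity of the path stay small through all the bounces, even when they are rough. For small $f\in L^\infty(\R;\HH)$, define $y[f]$ and $\mathcal Tf$ by
\begin{gather}
\frac1{y[f](\tau)}=\int_0^\infty\exp\Big(-\int_{\tau-h}^\tau a\cdot(v+f)\Big)\,dh,\label{yf}\\
(\mathcal Tf)(\tau)=\mu^{-1}S\Big(v+f-\frac r\kappa\,y[f]\Big)(\tau/\mu)-v .\label{T}
\end{gather}

\begin{lemma}\label{pert}
For every small $\eta'>0$ and every $\theta>1$ there is $\varepsilon_0>0$ with the following property. If $\|f_0\|_{L^\infty}\le\varepsilon_0$ and $\|f_{j+1}-\mathcal Tf_j\|_{L^\infty}\le\varepsilon_0\theta^{-j}$ for $j<n$, then $\|f_n\|_{L^\infty}\le\eta'$.
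\end{lemma}

\begin{proof}
Unmarked norms are $L^\infty$ norms. The map $f\mapsto y[f]$ is analytic near $0$ in $L^\infty$ and commutes with translations. The function $y=y[f]$ solves $\dot y=y\,(a\cdot(v+f)-y)$. For small $f$ and $\bar f$ it follows that
\begin{gather*}
\|y[f]-y[\bar f]\|_{W^{1,\infty}}\le C\|f-\bar f\|,\qquad\|y[f]-a\cdot(v+f)\|\le C\|\dot f\|,\\
\|\p^ly[f]\|\le(C+C_l\|f\|)\,\|\p^lf\|\qquad(l\ge1),
\end{gather*}
with $C$ independent of $l$. The second bound follows by freezing $f$ at $\tau$ in \eqref{yf}. For the third, apply the chain rule to the translates of $f$, and use the Landau--Kolmogorov inequality $\|\p^if\|\le C_l\|f\|^{1-i/l}\|\p^lf\|^{i/l}$.

The dilation in \eqref{T} contributes the factor $\mu^{-l}$ to the $l$th derivative. We can therefore fix $l$ so that
$$
\|\p^l\mathcal Tf\|\le\tfrac12\|\p^lf\|\quad\text{for small }\|f\| .
$$
By Lemma \ref{mat}, there is a norm on $\HH$ in which $M/\mu$ has norm $1$. In the corresponding supremum norm $\|\cdot\|_*$,
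$$
\|\mathcal Tf\|_*\le\|f\|_*+C\|\dot f\| .
$$

We split $f_j=A_j+B_j$ into a smooth part $A_j$ and a rough part $B_j$, starting from $A_0=0$. As long as $\|A_j\|+\|B_j\|\le\eta'$,
$$
\mathcal Tf_j=\mathcal TA_j+\mu^{-1}SB_j(\cdot/\mu)+Z_j,\qquad\|Z_j\|_{W^{1,\infty}}\le C\|B_j\| .
$$
Let $Z_j^h$ be a mollification of $Z_j$ at scale $h$. Put $A_{j+1}=\mathcal TA_j+Z_j^h$ and $B_{j+1}=f_{j+1}-A_{j+1}$. Then
\begin{align*}
\|B_{j+1}\|&\le(\mu^{-1}+Ch)\|B_j\|+\varepsilon_0\theta^{-j},\\
\|\p^lA_{j+1}\|&\le\tfrac12\|\p^lA_j\|+C_lh^{-l}\|B_j\|,\\
\|A_{j+1}\|_*&\le\|A_j\|_*+C_l\|\p^lA_j\|^{1/l}+C\|B_j\| .
\end{align*}
Fix $h$ with $\mu^{-1}+Ch<1$. The first two lines give $\|B_j\|+\|\p^lA_j\|\le C\varepsilon_0\gamma^j$ for some $\gamma<1$. The third then gives $\|A_j\|\le C\varepsilon_0^{1/l}$. For small $\varepsilon_0$, the bound $\|A_j\|+\|B_j\|\le\eta'$ therefore holds for all $j\le n$.
\end{proof}

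\end{document}
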